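\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{graphicx}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\LL}{\textnormal{\textsf{L}}}
\DeclareRobustCommand{\JJ}{\reflectbox{\LL}}

\begin{document}

\title{On grounded L-graphs and their shallow vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jelínek and Töpfer proved that a vertex order of a graph is induced by a grounded
\LL-representation exactly when it avoids two patterns on four vertices. We give a simpler proof of
this theorem, by induction on the number of vertices. It rests on one fact: in an order avoiding
the patterns, the last vertex with no left neighbour is adjacent precisely to a run of vertices
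immediately following it. Such a vertex can be added to any representation of the remaining ordered
graph.
\end{abstract}

\section{Introduction}

A \emph{grounded \LL-shape} is a curve that starts at a point of the $x$-axis, called its
\emph{anchor}, runs straight down, and then turns and runs horizontally to the right. Its
\emph{depth} is the length of its vertical segment. A \emph{grounded \LL-representation} of a finite
graph gives one such curve to each vertex, so that the edges are exactly the pairs whose curves
meet. Graphs with such a representation are \emph{grounded \LL-graphs}.

The main theorem of Jelínek and Töpfer~\cite{JT} describes these graphs, together with all the
possible orders of their anchors, by two forbidden patterns. In Section~\ref{sec-ord} we state it in
full as Theorem~\ref{thm-patterns} and give a short proof that relies on no other result. The
separations between graph classes, which form the second part of~\cite{JT}, are not revisited here.

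Grounded \LL-graphs go back to McGuinness~\cite{McG}, who bounded their chromatic number in terms of
their clique number; a polynomial bound was obtained by Davies et al.~\cite{DKMW}. Chakraborty,
Gajjar and Rusu~\cite{CGR} showed that recognising them is NP-complete. The theorem of Jelínek and
Töpfer is one of the basic examples in the work of Feuilloley and Habib~\cite{FH}, and of
Feuilloley, Habib and Sorondo~\cite{FHS}, relating grounded representations to forbidden patterns.

The only earlier proof we know is the original one. It excludes each pattern by a separate geometric
argument. For the converse, it draws the curves from left to right, fitting each just below its
deepest earlier neighbour and extending it in advance towards its later neighbours. It then
considers a first unwanted crossing, traces it back through the construction, and compares depths to
extract a pattern.

The proof below uses a single geometric observation, about a curve of least depth, for both patterns
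and both implications. It needs no rule for fitting a depth between other depths and no analysis of
unwanted crossings. The induction hypothesis is the theorem itself, and the patterns are applied to
the graph before anything is drawn.

Several ideas should be credited. Our two final cases are the combinatorial counterparts of the two
cases in~\cite{JT}, and the vertex we delete is the one that ends up with least depth in the drawing
constructed there. The plan of the induction is modelled on the elimination of simplicial vertices
from chordal graphs~\cite{Dirac,FG}. Also related is an algorithm of Biedl et al.~\cite{BCKR} which,
as reported in~\cite{CKMOWW}, tests a prescribed anchor order in quadratic time when mirrored
\LL-shapes are allowed too. We have not compared its details with our argument, and we claim no
novelty for the idea of removing a curve of least depth.

As in~\cite{JT}, representations are non-degenerate: the anchors are distinct, all segments have
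positive length, and two curves can meet only where the horizontal segment of one properly crosses
the vertical segment of the other. Reading the anchors from left to right gives the vertex order
\emph{induced} by the representation.

\section{Forbidden patterns and shallow vertices}\label{sec-ord}

Let $(G,<)$ be an \emph{ordered graph}, that is, a graph $G=(V,E)$ with a linear order on~$V$.
Subgraphs inherit the order. Four vertices $a<b<c<d$ \emph{form the pattern}
\begin{align*}
P_1 &\quad\text{if } ac,bd\in E \text{ and } ab,bc\notin E,\\
P_2 &\quad\text{if } ab,bc,ad\in E \text{ and } ac\notin E;
\end{align*}
see Figure~\ref{fig-pats}. The order \emph{avoids} a pattern if no four vertices form it.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=1.15]
\begin{scope}
\draw (1,0) to[bend left=60] (3,0);
\draw (2,0) to[bend left=60] (4,0);
\draw[dotted] (1,0) to[bend left=30] (2,0);
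\draw[dotted] (2,0) to[bend left=30] (3,0);
\foreach \p/\n in {1/a,2/b,3/c,4/d}
  {\fill (\p,0) circle (2pt); \node[anchor=base] at (\p,-0.45) {$\n$};}
\node at (0.3,0.2) {$P_1$};
\end{scope}
\begin{scope}[xshift=5.5cm]
\draw (1,0) to[bend left=30] (2,0);
\draw (2,0) to[bend left=30] (3,0);
\draw (1,0) to[bend left=70] (4,0);
\draw[dotted] (1,0) to[bend left=55] (3,0);
\foreach \p/\n in {1/a,2/b,3/c,4/d}
  {\fill (\p,0) circle (2pt); \node[anchor=base] at (\p,-0.45) {$\n$};}
\node at (0.3,0.2) {$P_2$};
\end{scope}
\end{tikzpicture}
\caption{The two patterns, with edges solid and non-edges dotted. The other pairs are
unrestricted.}\label{fig-pats}
\end{figure}

A \emph{left neighbour} of $v$ is a neighbour $u<v$. We say that $v$ \emph{skips} $x$ if
$vx\notin E$ and $v<x<y$ for some neighbour $y$ of~$v$. A vertex is \emph{shallow} if it has no left
neighbour and skips no vertex. In other words, its neighbours are the $k$ vertices immediately
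following it, for some $k\ge0$.

\begin{theorem}[Jelínek and Töpfer~\cite{JT}]\label{thm-patterns}
A linear order $<$ on the vertices of a graph $G$ is induced by a grounded \LL-representation of $G$
if and only if it avoids $P_1$ and~$P_2$. Hence the grounded \LL-graphs are exactly the graphs that
can be ordered so as to avoid both patterns.
\end{theorem}

\begin{proof}
Nothing crosses the vertical segment of an \LL-shape of least depth, and its horizontal segment is
crossed by exactly those other \LL-shapes that are anchored above that segment
(Figure~\ref{fig-shallow}). It therefore represents a shallow vertex.

Suppose that $<$ is induced by a representation. By this observation, the subgraph induced by any
four vertices $a<b<c<d$ has a shallow vertex. But in $P_1$, the vertex $a$ skips $b$, the vertex $b$
skips $c$, and $c,d$ have left neighbours. In $P_2$, the vertex $a$ skips $c$, and $b,c,d$ have left
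neighbours. So $<$ avoids both patterns.

For the converse we use induction on $|V|$, the case $V=\emptyset$ being trivial. Suppose that $<$
avoids both patterns, and let $v$ be the last vertex with no left neighbour; it exists because the
first vertex has none. We claim that $v$ is shallow. If not, let $x$ be the first vertex skipped
by~$v$, and let $y>x$ be a neighbour of~$v$. Since $x>v$, the vertex $x$ has a left neighbour $u$,
and $u\ne v$ since $vx\notin E$.
\begin{itemize}
\item If $u<v$, then $uv\notin E$ by the choice of $v$, so $u<v<x<y$ form~$P_1$.
\item If $u>v$, then $vu\in E$ by the choice of $x$, so $v<u<x<y$ form~$P_2$.
\end{itemize}
Both are impossible, which proves the claim.

By induction, $G-v$ has a representation inducing the inherited order. Add an \LL-shape anchored at
the place of $v$ in the order, with depth smaller than all the others. End its horizontal segment
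just to the right of the anchor of the last neighbour of $v$, or of its own anchor if $v$ is
isolated. As $v$ is shallow, the new curve properly crosses the curves of the neighbours of $v$ and
meets no others.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.3]
\draw[gray] (0.4,0) -- (6.1,0);
\draw (1,0) -- (1,-1.6) -- (4.4,-1.6);
\draw (3,0) -- (3,-1.0) -- (5.4,-1.0);
\draw (4,0) -- (4,-2.0) -- (4.7,-2.0);
\draw (5,0) -- (5,-1.35) -- (5.7,-1.35);
\draw[line width=1.8pt] (2,0) -- (2,-0.45) -- (4.35,-0.45);
\foreach \p in {1,2,3,4,5} \node[circle,fill,inner sep=1.3pt] at (\p,0) {};
\node at (2,0.3) {$v$};
\end{tikzpicture}
\caption{An \LL-shape of least depth crosses a run of its immediate successors.}\label{fig-shallow}
\end{figure}

\section{Concluding remarks}

Jelínek and Töpfer asked whether a similar characterisation exists when the mirror images of
\LL-shapes, or \JJ-shapes, are allowed as well. For the induced vertex orders, shallow vertices give
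a negative answer. Call a vertex \emph{removable} if it is shallow with respect to $<$ or to its
reverse. The first and last paragraphs of the proof apply to \JJ-shapes by symmetry. They show that
an order is induced by a grounded $\{\LL,\JJ\}$-representation if and only if every nonempty induced
subgraph has a removable vertex.

Now take the cycle $1,2,\dotsc,n$ in its natural order, with $n\ge4$. It has no removable vertex:
each $i$ with $1<i<n$ has neighbours on both sides, the vertex $1$ skips $3$, and $n$ is symmetric
to~$1$. On the other hand, every nonempty proper induced subgraph has one. This is clear if its
vertices lie in $\{1,n\}$. Otherwise it contains some $i$ with $1<i<n$ for which $i-1$ or $i+1$ is
missing, and this $i$ is removable. Thus there are arbitrarily large minimal non-representable
ordered graphs. A forbidden pattern occurring in one of them would have to use all its vertices, so
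no finite set of patterns describes the representable orders. Large minimal obstructions are used in
the same way in~\cite{FHS} for grounded monotone strings, and representations of ordered cycles are
studied in~\cite{BCKR}.

This argument concerns anchor orders only. It does not decide whether grounded
$\{\LL,\JJ\}$-graphs can be described by finitely many patterns forbidden in some other vertex
order.

\begin{thebibliography}{99}

\bibitem{BCKR}
Therese Biedl, Sabine Cornelsen, Jan Kratochvíl, and Ignaz Rutter.
\newblock Constrained outer-string representations.
\newblock In {\em Graph Drawing and Network Visualization (GD 2024)}, LIPIcs, 2024.

\bibitem{CGR}
Dibyayan Chakraborty, Kshitij Gajjar, and Irena Rusu.
\newblock Recognizing geometric intersection graphs stabbed by a line.
\newblock arXiv:2209.01851, 2022.

\bibitem{CKMOWW}
Sabine Cornelsen, Jan Kratochvíl, Miriam Münch, Giacomo Ortali, Alexandra Weinberger, and Alexander
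Wolff.
\newblock Grounded string representations of series-parallel graphs without transitive edges.
\newblock arXiv:2603.02827, 2026.

\bibitem{DKMW}
James Davies, Tomasz Krawczyk, Rose McCarty, and Bartosz Walczak.
\newblock Grounded {L}-graphs are polynomially $\chi$-bounded.
\newblock arXiv:2108.05611, 2021.

\bibitem{Dirac}
G.~A. Dirac.
\newblock On rigid circuit graphs.
\newblock {\em Abh. Math. Sem. Univ. Hamburg}, 25:71--76, 1961.

\bibitem{FH}
Laurent Feuilloley and Michel Habib.
\newblock Classifying grounded intersection graphs via ordered forbidden patterns.
\newblock arXiv:2112.00629, 2021.

\bibitem{FHS}
Laurent Feuilloley, Michel Habib, and Amalia Sorondo.
\newblock Constrained intersection representations and forbidden patterns.
\newblock arXiv:2611.16849, 2026.

\bibitem{FG}
D.~R. Fulkerson and O.~A. Gross.
\newblock Incidence matrices and interval graphs.
\newblock {\em Pacific J. Math.}, 15:835--855, 1965.

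\bibitem{JT}
Vít Jelínek and Martin Töpfer.
\newblock On grounded {L}-graphs and their relatives.
\newblock {\em Electron. J. Combin.}, 26(3):Paper 3.17, 2019. arXiv:1808.04148.

\bibitem{McG}
Sean McGuinness.
\newblock On bounding the chromatic number of {L}-graphs.
\newblock {\em Discrete Math.}, 154(1--3):179--187, 1996.

\end{thebibliography}

\end{document}
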